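# Necessary and Sufficient Conditions for Information Compression in Dynamic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players in a dynamic game with asymmetric information accumulate long histories, and one would like to know how much of them can be forgotten. Tang, Subramanian and Teneketzis gave two sufficient conditions. Equilibria exist under mutually sufficient information (MSI), and all Bayes–Nash and sequential equilibrium payoffs survive under unilaterally sufficient information (USI). We determine the exact conditions for a compression that must serve every game played on a given finite dynamic system. It guarantees existence if and only if it retains each player's hierarchy of beliefs about the current state under a generic strategy profile. It preserves all equilibrium payoffs if and only if it is USI. We also prove the conjecture of those authors that USI preserves the payoffs of Battigalli's perfect Bayesian equilibria for any number of players, and we show that the analogous statement for Selten's perfect equilibria is false. Our lower bounds also apply to strategy-dependent compression maps, which therefore save no memory in the worst case.

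**Keywords:** Dynamic Games, Information State, Sequential Equilibrium, Perfect Bayesian Equilibrium, Belief Hierarchies

## 1 Introduction

When strategic players control a stochastic system, the number of histories each of them can observe grows exponentially with time. A practical strategy must work from a summary of the history that is updated as observations arrive. Such a summary can be held to two standards:

- (R1) Some equilibrium uses only the summaries.
- (R2) Every equilibrium payoff profile is attained by an equilibrium that uses only the summaries.

Tang, Subramanian and Teneketzis (2024), cited below as TST, proved that MSI is sufficient for (R1) and USI is sufficient for (R2). Their results cover Bayes–Nash equilibrium (BNE) and sequential equilibrium (SE). They conjectured that USI also gives (R2) for the perfect Bayesian equilibrium (PBE) of Battigalli (1996), and they asked what strategy-dependent compression maps can achieve.

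Our goal is to replace both sufficient conditions by characterizations and to settle the conjecture. We fix the dynamics and the observations, which are all that a compression map reads, and let the decision problem vary.

Section 2 gives the model, Section 3 constructs two minimal information states, and Section 4 states the main results. Section 5 examines their limits, and Section 6 treats strategy-dependent maps. Appendices A and B contain supporting results, and Appendices C and D contain the proofs.

### 1.1 Related Literature

Equilibria in compressed strategies were studied by Maskin and Tirole (2001) for observed states and by Nayyar et al. (2014) for strategy-independent common beliefs. TST cover both models, and theirs is the closest work to ours. Lanctot et al. (2012) and Kroer and Sandholm (2014) bound the loss from certain abstractions with imperfect recall. The well-formed games of Lanctot et al. involve a proportionality condition similar to our Definition 2.

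For static games, Gossner (2000) and Lehrer, Rosenberg and Shmaya (2013) compare information structures by the equilibrium outcome distributions they allow in all games. Our converse for USI follows that viewpoint. It differs in that actions affect later information and only payoff vectors have to be matched.

Belief hierarchies were formalized by Mertens and Zamir (1985). We borrow their description by successive partitions, and their elicitation by successive reports, from Abreu and Matsushima (1992) and Dekel, Fudenberg and Morris (2006). Gossner and Veiel (2026) find the smallest description of types that determines iterated best replies in one fixed static game.

### 1.2 Contributions

1. We construct the coarsest compression that is MSI in every game on a system. Refining it is necessary and sufficient for (R1) (Theorem 1).
2. We prove the conjecture of TST on Battigalli's PBE (Theorem 2).
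3. We show that USI is necessary and sufficient for (R2) under each of BNE, SE and PBE (Theorem 3).
4. We show that USI does not give (R2) for perfect equilibrium (Proposition 3).
5. We show that strategy-dependent maps cannot improve on the two minimal information states in the worst case (Corollary 1).

### 1.3 Notation

Superscripts denote players and subscripts denote stages. We write $-i$ for the players other than $i$, and $\Delta(\cdot)$ for the distributions on a finite set. A function of a history is identified with the partition of histories it induces. We write $a_n\simeq b_n$ if $a_n/b_n\to1$.

The quadratic score (Brier 1950) is $\mathrm{sc}(p,o)=2p(o)-\|p\|_2^2\in[-1,1]$. If $o$ has law $p$, announcing $p'$ instead of $p$ lowers the expected score by $\|p-p'\|_2^2$.

## 2 Game Model and Objectives

### 2.1 Game Model

There is a set $\mathcal I$ of at least two players, and there are stages $t=1,\dots,T$. All sets are finite.

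A *system* consists of a law for the initial state and information $(X_1,H_1)$, together with kernels $P_t(x',z\mid x,u)$. The kernel generates the next state and the observations $Z_t=(Z_t^i)_i$ from the current state and the inputs $U_t=(U_t^i)_i$. The observation $Z_t^i$ includes $U_t^i$. The history $H_{t+1}^i$ is the concatenation $H_t^iZ_t^i$.

Let $c_1$ be the law of $(X_1,H_1)$, and define the *weights*

$$c_{t+1}(x',hz)=\sum_x c_t(x,h)P_t(x',z\mid x,u),\tag{1}$$

where $u$ is the input profile recorded in $z$. The *slice* at $h^i$ is the function $(x,h^{-i})\mapsto c_t(x,h)$, and $\beta^i(h^i)$ denotes the sum of its values. The set $\mathcal H_t^i$ consists of the histories with $\beta^i(h^i)>0$. If inputs are chosen by a behavioral profile $g$, then

$$\mathbb P^g(X_t=x,H_t=h)=c_t(x,h)\prod_j\pi^j(h^j),\tag{2}$$

where $\pi^j(h^j)$ is the product of the probabilities that $g^j$ gives to the inputs recorded in $h^j$.

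A *game on the system* specifies action sets $\mathcal A_t^i$, actuators $\lambda_t^i:\mathcal A_t^i\to\Delta(\mathcal U_t^i)$, and rewards $r_t^i(x,u,a)$. Player $i$ knows $(H_t^i,A_{1:t-1}^i)$ and chooses $A_t^i$. The input $U_t^i$ is then drawn independently from $\lambda_t^i(A_t^i)$. Payoffs are expected total rewards.

The game is *noiseless* if the actuators are deterministic, and *basic* if $A_t^i=U_t^i$. Up to scaling of the rewards, the games of TST are the basic games. Every game on a system is itself a basic game on an *associated system*, with inputs $A_t^i$, observations $(A_t^i,Z_t^i)$, and weights

$$c_t(x,h)\prod_j\prod_{s<t}\lambda_s^j(u_s^j\mid a_s^j).\tag{3}$$

Thus every game considered here belongs to the model of TST.

A *compression* $K$ is given by maps $K_1^i=\iota_1^i(H_1^i)$ and $K_{t+1}^i=\iota_{t+1}^i(K_t^i,Z_t^i)$. It *refines* a compression $L$ if each $L_t^i$ is a function of $K_t^i$. A profile is *$K$-based* if each mixed action depends only on $K_t^i$. Deviations may always use the player's full information. A profile *needs* $L$ if every compression on which it is based refines $L$.

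BNE and SE (Kreps and Wilson 1982) have their usual meanings. It suffices to define PBE for basic games. Let $S^i$ be the set of pure strategies of player $i$, and let $S=\prod_iS^i$. Let $S^i(h^i)$ contain the strategies that choose the inputs recorded in $h^i$, and let $S^i(h^i,u^i)$ contain those that then choose $u^i$.

**Definition 1 (Battigalli's PBE).** A sequence of strictly positive measures $q_n$ on $S$ is *independent* if, for every $J\subseteq\mathcal I$ and all $s^J,\tilde s^J$, the limit

$$\lim_n\; q_n(s^J,s^{-J})/q_n(\tilde s^J,s^{-J})\tag{4}$$

exists in $[0,\infty]$ and does not depend on $s^{-J}$. The sequence generates the strategies

$$g_t^i(u^i\mid h^i)=\lim_n\frac{q_n(S^i(h^i,u^i)\times S^{-i})}{q_n(S^i(h^i)\times S^{-i})}.$$

It also generates beliefs $\mu_t^i(x,h^{-i}\mid h^i)$, obtained by normalizing $c_t(x,h)\,q_n(\prod_jS^j(h^j))$ over $(x,h^{-i})$ and passing to the limit. The profile $g$ is a *PBE* if, for some such sequence, each $g^i$ is optimal from every history $h^i$ given $\mu_t^i(\cdot\mid h^i)$ and $g^{-i}$.

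**Remark 1.** Battigalli works with a conditional probability system on strategy profiles. His independence property says that conditional probabilities about a group of players are unaffected by conditioning on the remaining players. Such systems are exactly the limits of the conditional probabilities of positive measures (Myerson 1986), and they are determined by the limiting ratios. This gives (4). Nature is treated as a further independent player who follows the true law, which accounts for the factor $c_t$. Taking product measures shows that every SE is a PBE. Every PBE is a BNE.

### 2.2 Objectives

We recall the two notions of TST.

A compression $K$ is *MSI* in a game if the following holds for every player $i$ and all $K^{-i}$-based opponents. Given $i$'s information and action, the law of $K_{t+1}^i$ and $i$'s mean stage reward depend only on $K_t^i$ and that action.

A compression $K$ is *USI* if, for all $i$, $t$ and input profiles $g$,

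$$\mathbb P^g(x,h\mid k^i)=F_t^{i,g^i}(h^i\mid k^i)\,\Phi_t^{i,g^{-i}}(x,h^{-i}\mid k^i)\tag{5}$$

whenever $\mathbb P^g(K_t^i=k^i)>0$. Here $F$ and $\Phi$ are probability kernels that depend only on the indicated strategies.

**Fact 1 (TST, Lemma 1 and Theorems 1 and 3).** If $K$ is MSI, then $K$-based BNE and SE exist. The following is sufficient for MSI: against all $K^{-i}$-based opponents, each player's conditional law of $(X_t,K_t^{-i})$ is a function of $K_t^i$ that does not depend on that player's strategy.

**Fact 2 (TST, Theorems 2 and 4).** In a basic game, if $K$ is USI, then $K$-based BNE attain all BNE payoffs and $K$-based SE attain all SE payoffs.

We seek all compressions that satisfy (R1), or (R2), in every game on a given system.

## 3 Two Minimal Information States

### 3.1 Minimal Mutually Sufficient Information

Fix a stage $t$ and a fully mixed input profile $\rho$. A family $B=(B^i)_i$ of partitions of the sets $\mathcal H_t^i$ is *closed under $\rho$* if, for each $i$, the law of $(X_t,B^{-i})$ given $h^i$ is constant on every cell of $B^i$.

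Let $B_{t,0}$ be the trivial family. Let $B_{t,d}^i$ group the histories that give the same conditional law to $(X_t,B_{t,d-1}^{-i})$. By induction on $d$, the family $B_{t,d+1}$ refines $B_{t,d}$, and every closed family refines $B_{t,d}$. The sequence therefore stabilizes at the coarsest closed family, denoted $B_t^\rho$. It classifies histories by their hierarchies of beliefs about $X_t$.

This classification depends on $\rho$, but only through an exceptional set of profiles.

**Proposition 1.** There is a compression $M$ such that $B_t^\rho=M_t$ for all $t$ and all $\rho$ in an open, dense, full-measure subset of the fully mixed $M$-based input profiles. Moreover, $M$ is MSI in every game on the system.

*Proof.* See Appendix C.1. ∎

We call the profiles in this subset *generic*.

### 3.2 Minimal Unilaterally Sufficient Information

**Definition 2.** Two histories in $\mathcal H_t^i$ lie in the same cell of $N_t^i$ if their slices are proportional.

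**Proposition 2.** $N$ is a compression. A compression is USI if and only if it refines $N$. In that case it is also USI for the associated system of every game.

*Proof.* See Appendix C.2. ∎

In particular, USI can be checked under the uniform profile alone.

### 3.3 Comparison

By (2), $N_t$ is closed under every fully mixed profile, so $N$ refines $M$. The gap can be exponential. If all states and inputs are public and there are no other signals, then $M_t^i=X_t$, whereas $N_t^i=H_t^i$. In general $N$ retains everything known to two players, because histories that disagree on such information have slices with disjoint supports.

## 4 Information-State Based Equilibrium

### 4.1 Existence of Equilibria

**Theorem 1.** For a compression $K$, the following are equivalent.

- (a) $K$ refines $M$.
- (b) Every game on the system has a $K$-based SE.
- (c) Every game on the system has a $K$-based BNE.

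Moreover, for every generic $\rho$ there is a game in which every BNE generates inputs according to $\rho$ and needs $M$.

*Proof.* See Appendix C.3. ∎

In the game constructed, players are paid for reporting their belief hierarchies, and the reports drive the system through $\rho$. Truthful reports at earlier stages then produce the beliefs that make truth-telling strictly optimal at the next stage. Together with Fact 1, the theorem shows that $M$ is the coarsest compression that is MSI in every game on the system.

### 4.2 Preservation of Equilibrium Payoffs

We begin with the conjecture in Section 5.1 of TST.

**Theorem 2.** If $K$ is USI, then in every game on the system the $K$-based PBE attain all PBE payoff profiles.

*Proof.* See Appendix C.4. ∎

For SE, TST average a player's perturbed strategies over the discarded information. In a PBE the measures $q_n$ need not be products, so a player has no separate perturbed strategy to average. We instead split the player's pure strategies into levels of decreasing plausibility and rebuild one level at a time. This may require negative probabilities. We cancel them by adding a large multiple of the preceding level, which changes nobody's limiting forecasts.

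**Theorem 3.** For a compression $K$, the following are equivalent.

- (a) $K$ is USI.
- (b) In every game on the system, $K$-based BNE attain all BNE payoffs.
- (c) In every game on the system, $K$-based SE attain all SE payoffs.
- (d) In every game on the system, $K$-based PBE attain all PBE payoffs.

The equivalence remains true if (c) and (d) are restricted to noiseless games. Moreover:

- (i) Some noiseless game has an SE payoff profile such that every PBE attaining it needs $N$.
- (ii) Some game has an SE payoff profile such that every BNE attaining it needs $N$.

*Proof.* See Appendix C.5. ∎

The difficulty is that a payoff profile may have only two coordinates, yet it must certify the players' behavior at all stages. We offer the players side bets. The sum of the payoffs certifies that no bet is taken, which fixes all conditional beliefs. One further coordinate fixes the probabilities of the commonly known events.

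## 5 Discussion

### 5.1 Other Equilibrium Concepts

TST showed that USI can lose payoffs of weak PBE, a concept more permissive than Battigalli's. Preservation also fails on the other side of SE. Recall that a profile is *perfect* (Selten 1975) if it is the limit of fully mixed behavioral profiles against which each of its local actions is a best reply.

**Example 1.** Alice privately sees a fair coin. She chooses $a$ or $b$ at stage 1, and *in* or *out* at stage 2. The state records her past choices. Bob sees only her second choice, and at stage 3 he guesses the first.

- After *out*, Alice gets 0. Bob gets 1 if she chose $a$ and 0 otherwise.
- After *in*, Bob gets 1 for a correct guess and 0 otherwise. Alice gets 1 if he guesses $b$ and $-1$ if he guesses $a$. She pays an additional 1 if she chose $a$.

Let $K$ discard only the coin. By Proposition 2, $K$ is USI.

**Proposition 3.** In Example 1, the payoff profile $(0,\tfrac12)$ is attained by a perfect equilibrium but by no $K$-based perfect equilibrium.

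*Proof.* See Appendix D. ∎

### 5.2 The Class of Games

The converses become false if only the rewards may vary. For instance, a player with a single action at the last stage can discard everything at that stage. For BNE, the converses also require noisy actuators.

**Example 2.** Let $T=2$ and let $X_1$ be constant. Alice privately sees a fair coin $C\in\{0,1\}$ and has a first-stage input $U\in\{0,1\}$. All other inputs are trivial, $X_2=U$, and Bob observes nothing. Put $K_1^A=C$ and $K_2^A=(C,CU)$. When $C=0$, Alice forgets the state, so $K$ refines neither $M$ nor $N$.

Nevertheless, $K$ preserves all BNE payoffs in every noiseless game. Alice's strategy affects payoffs only through the law of $A_1^A$ and the law of $(U,A_2^A)$. Let her use the more likely input when $C=0$, and mix when $C=1$ so as to restore the original law of $U$. Then $K_2^A$ determines $U$ on the path, and she can draw each action from its original law given $U$. Bob can draw his two actions independently from their original marginals. Neither replacement changes any payoff against any opposing strategy.

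In view of Theorem 3, preserving SE payoffs in all noiseless games is therefore strictly more demanding than preserving BNE payoffs in those games.

## 6 An Open Problem

TST asked whether strategy-dependent maps can guarantee (R1) or (R2). Consider any rule that assigns a compression $K^g$ to each game on the system and each profile $g$. Call $g$ *compressed* if it is $K^g$-based.

**Corollary 1.**

1. Suppose every game has a compressed BNE. Then for every generic $\rho$, the compression $K^g$ refines $M$ for some game and some profile $g$ that generates inputs according to $\rho$.
2. Suppose compressed BNE attain all BNE payoffs in every game, or compressed SE attain all SE payoffs in every noiseless game. Then $K^g$ is USI for some game and profile.

*Proof.* Apply the rule to the games in Theorems 1 and 3. ∎

Thus, even for maps that depend on strategies and rewards, the optimal worst-case number of memory states is the number of cells of $M_t^i$ for (R1) and of $N_t^i$ for (R2). These bounds hold simultaneously for all $i$ and $t$. If a rule guarantees (R1) and depends only on the input strategies, it must refine $M$ at every generic profile.

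This answers the question in the worst case only. We do not determine which savings are possible at nongeneric profiles or for particular rewards.

## 7 Conclusion

Each finite system has two canonical compressions. The generic belief hierarchy $M$ is exactly what players must retain for equilibria to exist in every game. The compression $N$ is exactly what they must retain for all BNE, PBE or SE payoffs to survive. Strategy dependence lowers neither requirement in the worst case.

## Appendix A Plans and Flows

From here on, $k^i$ denotes a cell of $N_t^i$. The slice at $h^i$ sums to $\beta^i(h^i)$. Hence $c_t(x,h)/\prod_j\beta^j(h^j)$ is unchanged when one history moves within its cell, and we may write

$$c_t(x,h)=\bar c_t(x,k)\prod_j\beta^j(h^j),\qquad h^j\in k^j.\tag{6}$$

Fix a player and drop the superscript. By (1), the slice at $hz$ is the image of the slice at $h$ under a linear map that depends only on $z$. Therefore $\beta(hz)=\beta(h)\gamma(k,z)$ for $h\in k$ and some function $\gamma$. When this number is positive, the cell of $hz$ is a function $\iota(k,z)$. In particular, $N$ is a compression.

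A *plan* is a real function $y$ on histories and history–input pairs that is constant on $\mathcal H_1$ and satisfies

$$y(h)=\sum_u y(h,u),\qquad y(hz)=y(h,u(z)),$$

where $u(z)$ is the input recorded in $z$. The nonnegative plans are exactly those of the form $y(h)=\sigma(S^i(h))$, $y(h,u)=\sigma(S^i(h,u))$, with $\sigma$ a nonnegative measure on $S^i$ (Kuhn 1953; von Stengel 1996).

The *flow* of a plan is

$$\phi_y(k)=\sum_{h\in k}\beta(h)y(h),\qquad \phi_y(k,u)=\sum_{h\in k}\beta(h)y(h,u).$$

Substituting $\beta(hz)=\beta(h)\gamma(k,z)$ gives

$$\phi_y(k')=\sum_{(k,z):\,\iota(k,z)=k'}\gamma(k,z)\,\phi_y(k,u(z)).\tag{7}$$

**Lemma 1 (Lifting Lemma).** Let $y_0,\dots,y_L$ be nonnegative plans with a strictly positive sum. For each cell $k$, let $\ell(k)$ be the first index $\ell$ with $\phi_{y_\ell}(k)>0$, and put

$$\rho(u\mid k)=\phi_{y_{\ell(k)}}(k,u)\big/\phi_{y_{\ell(k)}}(k).$$

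Set $\tilde y_{-1}=0$. There are nonnegative plans $\tilde y_0,\dots,\tilde y_L$ and constants $C_\ell>0$ such that, for all $\ell$ and all $h\in k$:

- (i) $\phi_{\tilde y_\ell}=\phi_{y_\ell}+C_\ell\,\phi_{\tilde y_{\ell-1}}$.
- (ii) If $\tilde y_{\ell-1}(h)=0$, then $\tilde y_\ell(h,u)=\rho(u\mid k)\,\tilde y_\ell(h)$.
- (iii) If $\tilde y_\ell(h)>0$ and $\rho(u\mid k)>0$, then $\tilde y_\ell(h,u)>0$.

*Proof.* We use induction on $\ell$. Write $y=\tilde y_{\ell-1}$ and

$$R(k,u)=\phi_{y_\ell}(k,u)-\rho(u\mid k)\phi_{y_\ell}(k).$$

If $\phi_y(k)=0$, then (i) for the earlier indices gives $\ell\le\ell(k)$, and so $R(k,\cdot)=0$.

Define $d$ forward in time by $d=y_\ell$ on $\mathcal H_1$, $d(hz)=d(h,u(z))$, and

$$d(h,u)=\rho(u\mid k)\,d(h)+\frac{y(h)}{\phi_y(k)}R(k,u),\qquad h\in k.$$

The last term is omitted when $\phi_y(k)=0$. Since $\sum_uR(k,u)=0$, the function $d$ is a plan. If $\phi_d(k)=\phi_{y_\ell}(k)$, summing the display with weights $\beta(h)$ gives $\phi_d(k,u)=\phi_{y_\ell}(k,u)$. By (7) and induction on time, $\phi_d=\phi_{y_\ell}$.

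We next show, by induction on time, that $d\ge0$ wherever $y=0$. This holds on $\mathcal H_1$. Suppose $y(h,u)=0$.

- If $y(h)=0$, then $d(h,u)=\rho(u\mid k)d(h)\ge0$.
- If $y(h)>0$, then (iii) for $y$ gives $\rho(u\mid k)=0$. Hence $d(h,u)=y(h)\phi_{y_\ell}(k,u)/\phi_y(k)\ge0$.

For large $C_\ell$, the plan $\tilde y_\ell=d+C_\ell y$ is therefore nonnegative, and it is positive wherever $y$ is. Properties (i) and (ii) hold by construction. Property (iii) follows from (ii) if $y(h)=0$, and from (iii) for $y$ otherwise. ∎

## Appendix B A Characterization of Perfect Bayesian Equilibria

Consider a basic game and an independent sequence $q_n$ that generates $(g,\mu)$. The *forecast* of player $j$ is

$$\nu_t^j(x,u^{-j}\mid h^j)=\sum_{h^{-j}}\mu_t^j(x,h^{-j}\mid h^j)\prod_{l\ne j}g_t^l(u^l\mid h^l).$$

Let $\mathcal D^j$ be the Markov decision problem with states $h^j$ and controls $u^j$ defined as follows. At each stage, $(x,u^{-j})$ is drawn from the forecast, and the reward and next observation are generated by $r_t^j$ and $P_t$. The next lemma parallels the model-based description of SE in TST.

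**Lemma 2.**

- (i) The forecast at $h^j$ is the limit of the normalization, over $(x,u^{-j})$, of
$$\sum_{h^{-j}}c_t(x,h)\;q_n\Big(S^j\times\prod_{l\ne j}S^l(h^l,u^l)\Big).\tag{8}$$
- (ii) If $h^j$ can be reached against $g^{-j}$, the forecast is given by Bayes' rule under $g^{-j}$.
- (iii) The strategy $g^j$ is optimal from every history under $\mu^j$ if and only if it is optimal from every state of $\mathcal D^j$. Its payoff in the game equals its expected value in $\mathcal D^j$.

*Proof.* By independence, the limiting relative weights of subsets of $S^{-j}$ do not depend on the nonempty subset of $S^j$ they are paired with. We may thus replace $S^j(h^j)$ by $S^j$ in the definition of $\mu^j$. Likewise, shrinking one factor $S^l(h^l)$ of a product set to $S^l(h^l,u^l)$ multiplies its weight by a number tending to $g_t^l(u^l\mid h^l)$. Hence $\mu_t^j\prod_{l\ne j}g_t^l$ is the limit of the normalized summands in (8). This proves (i).

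Repeated shrinking shows that the $q_n$-factor in (8), divided by $q_n(S)$, tends to $\prod_{l\ne j}\pi^l(h^l)g_t^l(u^l\mid h^l)$. This proves (ii).

By (1) and the first paragraph, $\mu_{t+1}^j(\cdot\mid h^jz^j)$ is the Bayes update of $\mu_t^j(\cdot\mid h^j)$ whenever $z^j$ has positive probability under the forecast and the input it records. Backward induction now shows that every continuation strategy has the same value under $\mu^j$ as in $\mathcal D^j$. At stage 1 the beliefs are the true conditional laws. This proves (iii). ∎

## Appendix C Proofs for Sections 3 and 4

### C.1 Proof of Proposition 1

Suppose $M_1,\dots,M_{t-1}$ have been defined. Let $\mathcal R_t$ be the set of fully mixed $M$-based input profiles for the stages before $t$. It is a product of open simplices, and a single point if $t=1$. For a family $B$ of partitions at stage $t$, define the vector

$$W(h^i)=\Big(\sum_{h^{-i}\in b^{-i}}c_t(x,h)\prod_{j\ne i}\pi^j(h^j)\Big)_{x,\,b^{-i}},$$

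and let $|W(h^i)|$ be the sum of its entries. By (2), $B$ is closed under $\rho$ exactly when

$$|W(\tilde h^i)|\,W(h^i)=|W(h^i)|\,W(\tilde h^i)\tag{9}$$

for all $i$ and all $h^i,\tilde h^i$ in a common cell of $B^i$.

These equations are polynomial in $\rho$. So $B$ is closed either under all of $\mathcal R_t$ or only on a proper algebraic subset. Remove these finitely many proper subsets. All remaining profiles have the same closed families, and hence the same coarsest closed family. Call it $M_t$. It is closed under all of $\mathcal R_t$. The profiles that are not removed at any stage form an open, dense set of full measure.

To see that $M$ is a compression, take $\rho\in\mathcal R_{t+1}$. The law of $(X_{t+1},M_t^{-i},Z_t^{-i})$ given $h^iz^i$ is proportional to

$$\sum_x\mathbb P^\rho(x,m^{-i}\mid h^i)\prod_{j\ne i}\rho_t^j(u^j\mid m^j)\,P_t(x',z\mid x,u).$$

This depends on $h^i$ only through $M_t^i$. The family $(M_t^i,Z_t^i)_i$ is therefore closed, so it refines $M_{t+1}$.

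Finally, consider any game. Opponents using $M^{-i}$-based strategies induce $M^{-i}$-based input strategies, and player $i$'s conditional law of $(X_t,M_t^{-i})$ is $W(h^i)/|W(h^i)|$. By continuity, (9) holds for $B=M_t$ even if these strategies are not fully mixed. Fact 1 shows that $M$ is MSI. ∎

### C.2 Proof of Proposition 2

Appendix A shows that $N$ is a compression. Under uniform inputs, (2) is a constant multiple of $c_t$. Thus (5) forces the slices within each cell of $K_t^i$ to be proportional.

Conversely, suppose $K$ refines $N$. On a cell of $K_t^i$, equations (2) and (6) express $\mathbb P^g(x,h)$ as $\beta^i(h^i)\pi^i(h^i)$ times a factor that involves neither $h^i$ nor $g^i$. Normalizing the two factors gives (5).

By (3), histories with proportional slices still have proportional slices in the associated system. This proves the last assertion. ∎

### C.3 Proof of Theorem 1

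Proposition 1 and Fact 1 give (a)⇒(b), and (b)⇒(c) is immediate. The final assertion of the theorem gives (c)⇒(a), so it remains to prove that assertion.

Fix a generic $\rho$, and choose $D\ge1$ with $B_{t,D}=M_t$ for all $t$. For $d\geq1$ and a cell $b$ of $B_{t,d}^i$, let $p_b$ be the conditional law of $(X_t,B_{t,d-1}^{-i})$ on $b$. Distinct cells of the same partition have distinct laws. Let $\kappa>0$ be a lower bound on the squared distances between such laws, and choose $\delta\in(0,1)$ with $2DT\delta<\kappa$.

At stage $t$, player $i$ reports a list $(a_1^i,\dots,a_D^i)$, where $a_d^i$ is a cell of $B_{t,d}^i$. Let $a_0^i$ be the trivial cell. The actuator draws the input from $\rho_t^i(a_D^i)$, and the reward is

$$r_t^i=\delta^t\sum_{d=1}^D\mathrm{sc}\big(p_{a_d^i},(x,a_{d-1}^{-i})\big).$$

Suppose that in a BNE some report is false with positive probability. Take the lexicographically first such pair $(t,d)$, and a player $i$ who makes that report. All reports at earlier stages are true. Hence $(X_t,H_t)$ has law $\mathbb P^\rho$, and $i$'s past actions are functions of $H_t^i$. The opponents' reports of order $d-1$ are also true.

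Let player $i$ correct the report of order $d$ whenever it is false. Conditional on that event, this raises the expected reward at stage $t$ by at least $\kappa\delta^t$. It lowers the later rewards by at most $2DT\delta^{t+1}<\kappa\delta^t$. The deviation is profitable, a contradiction.

So all reports are true almost surely, and inputs are generated according to $\rho$. Every history in $\mathcal H_t^i$ then has positive probability, and the action taken there reveals its cell of $M_t^i$. The BNE therefore needs $M$. ∎

### C.4 Proof of Theorem 2

By Proposition 2, it suffices to treat a basic game with $K=N$. Let $g$ be a PBE generated by $q_n$, and fix a player $i$. We construct an $N^i$-based strategy $\rho$ such that $(\rho,g^{-i})$ is a PBE with the same payoffs. Doing this for each player in turn proves the theorem.

**Step 1: The new sequence.** We use a decomposition into lexicographic levels, as in Blume, Brandenburger and Dekel (1991). Put two strategies of player $i$ in the same level if their limiting ratio (4) is finite and positive. Order the levels $S_0,\dots,S_L$ from most to least likely. Let $\sigma_\ell$ be the limiting conditional distribution on $S_\ell$, and let $q_n^\ell(s^{-i})=q_n(S_\ell\times\{s^{-i}\})$. By independence,

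$$q_n(s)\simeq\sum_\ell\sigma_\ell(s^i)\,q_n^\ell(s^{-i}),\qquad q_n^{\ell+1}(s^{-i})/q_n^\ell(s^{-i})\to0.$$

Apply Lemma 1 to the plans $y_\ell$ of the measures $\sigma_\ell$. This gives $\rho$ and plans $\tilde y_\ell$. Let $\tau_\ell$ be a nonnegative measure on $S^i$ with plan $\tilde y_\ell$.

Put $\eta_n=\min_s q_n(s)/(n\max_s q_n(s))$. Let $\theta_n\in\Delta(S^i)$ choose inputs independently across histories, following $\rho$ with probability $1-\eta_n$ and choosing uniformly otherwise. Define

$$\tilde q_n(s)=\sum_\ell\tau_\ell(s^i)\,q_n^\ell(s^{-i})+\eta_n\,\theta_n(s^i)\,q_n^0(s^{-i}).$$

This measure is strictly positive, and its last term is negligible relative to every $q_n^\ell(s^{-i})$.

**Step 2: Independence.** For each $s^i$ there are a constant $\kappa(s^i)>0$, an integer $\xi(s^i)\ge0$ and a strategy $f(s^i)\in S^i$ such that

$$\tilde q_n(s^i,s^{-i})\simeq\kappa(s^i)\,\eta_n^{\xi(s^i)}\,q_n(f(s^i),s^{-i})\quad\text{for all }s^{-i}.\tag{10}$$

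Indeed, if some $\tau_\ell(s^i)$ is positive, take the first such $\ell$, with $\xi=0$ and $f(s^i)\in S_\ell$. Otherwise take $f(s^i)\in S_0$, and note that $\theta_n(s^i)$ is asymptotic to a positive constant times a power of $\eta_n$.

Consider a ratio (4) for $\tilde q_n$. If the two exponents $\xi$ agree, its limit is a positive constant times the limit of a ratio (4) for $q_n$, with the same group $J$. When $i\notin J$, the exponents always agree and the constant is 1. If the exponents differ, the choice of $\eta_n$ makes the limit $0$ or $\infty$ according to their order. In every case the limit does not depend on $s^{-J}$. Thus $\tilde q_n$ is independent.

**Step 3: The generated strategies.** By (10), the limiting relative weights on $S^{-i}$ are unchanged. So $\tilde q_n$ generates the same $g^{-i}$ and the same forecast $\nu^i$.

Now take a history $h\in k$ of player $i$. If some $\tilde y_\ell(h)$ is positive, the first such $\ell$ dominates the weight of $S^i(h)$. By Lemma 1(ii), the generated mixed action is $\rho(\cdot\mid k)$. Otherwise only $\theta_n$ gives weight to $S^i(h)$, and the generated mixed action is again $\rho(\cdot\mid k)$.

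**Step 4: The other players' forecasts.** Let $j\ne i$. By (6), each quantity (8) is a fixed nonnegative linear combination of the numbers

$$\sum_{h\in k}\beta^i(h)\,q_n\big(S^i(h,u)\times\{s^{-i}\}\big).$$

Such a number is asymptotic to $\phi_{y_\ell}(k,u)\,q_n^\ell(s^{-i})$, where $\ell$ is the first index with $\phi_{y_\ell}(k,u)>0$. By Lemma 1(i), this is also the first index with $\phi_{\tilde y_\ell}(k,u)>0$, and the two values are equal. Replacing $q_n$ by $\tilde q_n$ therefore changes each of these numbers by a factor tending to 1. By Lemma 2(i), $\nu^j$ is unchanged.

**Step 5: Optimality.** All the problems $\mathcal D^j$ are unchanged, so each $g^j$ with $j\ne i$ remains optimal.

By (6) and (8), $\nu_t^i(\cdot\mid h)$ depends only on the cell of $h$. Since $N$ is a compression, backward induction shows that the optimal action values in $\mathcal D^i$ also depend only on the cell.

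Suppose $\rho(u\mid k)>0$, and let $\ell=\ell(k)$. Then $y_\ell(h,u)>0$ for some $h\in k$. No earlier level reaches $h$, so $g_t^i(u\mid h)=y_\ell(h,u)/y_\ell(h)>0$. Thus $u$ is optimal at $h$, and hence throughout $k$. It follows that $\rho$ is optimal from every state of $\mathcal D^i$.

By Lemma 2(iii), $(\rho,g^{-i})$ is a PBE. Under both profiles, each player $j$ receives the optimal value of $\mathcal D^j$, so the payoffs agree. ∎

### C.5 Proof of Theorem 3

Statement (a) implies (b) and (c) by Proposition 2 and Fact 2, and it implies (d) by Theorem 2. Every SE is a PBE and every PBE is a BNE. All the converses therefore follow from (i), (ii) and Proposition 2. We construct a game $G_1$ for (i) and a game $G_2$ for (ii).

**Step 1: Actions.** Let $p_t^*$ be the law of $(X_t,N_t,U_t)$ under uniform inputs. For a cell $k$ of $N_t^i$, let $p_k$ be the conditional law of $(X_t,N_t^{-i},U_t^{-i})$ given $k$. By (6), this is also the conditional law given any history in $k$, and distinct cells have distinct laws.

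Join two cells of different players at stage $t$ if they occur together with positive probability. Let $\chi(k)$ be the connected component of $k$. The realized cells always lie in one component. Let $\alpha_t^*$ be its law.

In $G_1$, an action is a triple $a^i=(\hat k^i,e^i,u^i)$:

- The *report* $\hat k^i$ is a cell of $N_t^i$.
- The *bet* $e^i$ is either $\varnothing$ or any value of the vector $o^i=(x,\hat k^{-i},u^{-i})$.
- The *input* is $u^i$.

In $G_2$, the player chooses only the report and the bet, and the actuator draws the input uniformly. We regard profiles of $G_2$ as profiles of $G_1$ with independent uniform inputs. Let $g^*$ be the profile with true reports, no bets and uniform inputs.

**Step 2: A polytope of stage outcomes.** Let $\mathcal P_t$ be the polytope of laws $p$ of $(x,a)$ such that

$$p\big(o^i=o,\ a^i=(k,\varnothing,u)\big)=p_k(o)\;p\big(a^i=(k,\varnothing,u)\big)\tag{11}$$

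for all $i,k,u,o$. Let $\mathcal F_t$ be the face on which nobody bets.

For $p\in\mathcal F_t$, equation (11) gives $p(x,\hat k,u)=\zeta^i(\hat k^i,u^i)\,p_t^*(x,\hat k,u)$ for every $i$ and some functions $\zeta^i$. On joined cells these functions agree for all inputs. They are therefore constant on components, and

$$p=\sum_\chi\alpha(\chi)\,p_t^*(\cdot\mid\chi)\tag{12}$$

for some distribution $\alpha$. This is the familiar uniqueness of a common prior on a connected component (see Samet 1998).

**Step 3: Rewards.** Order the players cyclically, and let $j$ be the successor of $i$. Put $\epsilon^1=1$, $\epsilon^2=-1$, and $\epsilon^i=0$ for the other players. Both games have the rewards $r_t^i$ given by

$$\hat r_t^i=\Lambda_t\,\mathrm{sc}(p_{\hat k^i},o^i)+\mathbf 1_{\{e^i\ne\varnothing\}}\big(\mathbf 1_{\{o^i=e^i\}}-p_{\hat k^i}(e^i)\big)-v_t^i(\hat k^i,u^i),$$

$$r_t^i=\hat r_t^i-\bar r_t^i(\chi(\hat k^j))+\epsilon^iw_t(\chi(\hat k^j))-E_t\mathbf 1_{\{e^j\ne\varnothing\}}.$$

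The parameters are chosen backward in time, and within a stage in the following order.

1. $v_t^i(k,u)$ is the expected sum of $i$'s later rewards under $g^*$, given $N_t^i=k$ and $U_t^i=u$.
2. $\Lambda_t$ satisfies $\Lambda_t\|p_k-p_{k'}\|_2^2>1+2\|v_t^i\|_\infty$ for all $i$ and all distinct cells $k,k'$ of $N_t^i$.
3. $\bar r_t^i(\chi)$ is the mean of $\hat r_t^i$ under $g^*$, given the component $\chi$.
4. Let $\mathcal W_t$ be the finite set of images of $\alpha_t^*$ under maps from components to components. Choose $w_t$ so that
$$|\langle w_t,\alpha-\alpha_t^*\rangle|>2\sum_{s>t}\|w_s\|_\infty\quad\text{for all }\alpha\in\mathcal W_t\setminus\{\alpha_t^*\}.\tag{13}$$
A large multiple of a vector outside finitely many hyperplanes will do.
5. $E_t$ is so large that $\sum_ir_t^i$ has negative mean at every vertex of $\mathcal P_t$ outside $\mathcal F_t$. This is possible because some player bets with positive probability at each such vertex.

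Under (12), the mean of $r_t^i$ is $\epsilon^i\langle w_t,\alpha\rangle$. Consequently, the mean of $\sum_ir_t^i$ is nonpositive on $\mathcal P_t$ and vanishes exactly on $\mathcal F_t$.

The choice of $\Lambda_t$ also gives the following property.

> (★) Suppose $o^i$ has law $p_k$, and fix $u^i$. With report $k$, every bet has mean zero. Any other report, with any bet, gives a strictly smaller expected stage reward.

**Step 4: $g^*$ is an SE of both games.** Every information set of player $i$ can be reached against $g^{*,-i}$. Under consistent beliefs, $o^i$ therefore has law $p_k$, where $k$ is the true cell. By (6) and the recursive form of $N$, choosing input $u$ and then returning to $g^*$ gives expected later rewards $v_t^i(k,u)$. With a true report this cancels the last term of $\hat r_t^i$, so all inputs and bets are equally good. False reports are worse by (★). The one-shot deviation principle (Hendon, Jacobsen and Sloth 1996) shows that $g^*$ is an SE.

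**Step 5: The payoffs exclude bets.** Let $g$ be a BNE of either game with the same payoffs as $g^*$.

We claim that its stage laws satisfy (11). Otherwise, for some action $(k,\varnothing,u)$ of some player, some $o$ has conditional probability above $p_k(o)$. The player gains by betting on $o$ whenever that action would be taken, and continuing as before. In $G_2$ the player's input is independent of the report, the bet and $o^i$, so the deviation need not condition on $u$.

The payoffs of $g^*$ sum to zero. By Step 3, every stage law of $g$ thus lies in $\mathcal F_t$. Let $\alpha_t$ be its weights in (12). Equality of player 1's payoffs gives

$$\sum_t\langle w_t,\alpha_t-\alpha_t^*\rangle=0.\tag{14}$$

**Step 6: The reports reveal the cells.** Let $\pi^j(h,a)$ be the probability that $g^j$, when fed the observations in $h$, chooses the inputs recorded in $h$ and then the action $a$. Put $\psi^j(k,a)=\sum_{h\in k}\beta^j(h)\pi^j(h,a)$. Summing $\psi^j$ over reports and bets gives the flow $\phi^j$ of a plan. By (6),

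$$\mathbb P^g(X_t=x,N_t=k,A_t=a)=\bar c_t(x,k)\prod_j\psi^j(k^j,a^j).\tag{15}$$

Thus, given $(X_t,N_t)$, the actions are independent, and the law of each depends only on that player's cell.

We argue by induction on $t$. The hypothesis is that $\alpha_s=\alpha_s^*$ for $s<t$, and that the flows $\phi^j(k)$ at stage $t$ equal those of $g^*$. It holds at $t=1$. By (15), it implies that $(X_t,N_t)$ has the same law as under $g^*$.

By (12), all reports lie in one component almost surely. Conditionally independent variables that are almost surely equal are conditionally constant. So the component of each player's report is a function of that player's cell, and these functions agree on joined cells. The reported component is therefore a function of the true one, which means $\alpha_t\in\mathcal W_t$. Equations (13) and (14) now force $\alpha_t=\alpha_t^*$.

Write $\hat N_t$ for the reports. We have shown that $(X_t,\hat N_t,U_t)$ has law $p_t^*$. The data processing inequality for mutual information gives

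$$I(N_t^i;X_t,N_t^{-i})\ \ge\ I(\hat N_t^i;X_t,N_t^{-i})\ \ge\ I(\hat N_t^i;X_t,\hat N_t^{-i})\ =\ I(N_t^i;X_t,N_t^{-i}).$$

Equality in the first inequality makes $N_t^i$ and $(X_t,N_t^{-i})$ independent given $\hat N_t^i$. Two cells that share a report would then have the same law $p_k$, which is impossible. There are as many reports as cells, and every cell has positive probability. Hence

$$\hat N_t^i=f_t^i(N_t^i)\quad\text{almost surely, for a permutation }f_t^i.\tag{16}$$

Under $p_t^*$, the input $U_t^i$ is uniform given $\hat N_t^i$. By (16), it is uniform given $N_t^i$. So the flows $\phi^i(k,u)$ equal those of $g^*$, and (7) completes the induction.

**Step 7: Conclusion.** In $G_2$ every history has positive probability. By (16), histories in different cells produce different reports, so $g$ needs $N$. This proves (ii).

Now let $g$ be a PBE of $G_1$ with the payoffs of $g^*$. Consider any information set of player $i$, reached or not, with history $h^i\in k^i$. Against $g^{-i}$, the weight of $(x,a^{-i})$ there is

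$$\beta^i(h^i)\sum_{k^{-i}}\bar c_t(x,k)\prod_{j\ne i}\psi^j(k^j,a^j).$$

These weights are not all zero, since $k^i$ has positive probability. By Lemma 2(ii) and (15), the forecast is the conditional law under $g$ given $N_t^i=k^i$. By (11) and (16), it gives $o^i$ the law $p_{f_t^i(k^i)}$.

The forecasts do not depend on the player's earlier reports or bets. Hence the current report and bet do not affect the optimal continuation value. By (★) and Lemma 2(iii), the player reports $f_t^i(k^i)$ at every such information set. Thus $g$ needs $N$, which proves (i). ∎

## Appendix D Proof for Section 5

*Proof of Proposition 3.* Let $\theta$ be the probability that Bob guesses $b$ after *in*. Then *in* pays Alice $2\theta-2$ after $a$ and $2\theta-1$ after $b$.

Let Alice choose $a$ on heads, $b$ on tails, and always *out*. Let Bob always guess $a$. The payoffs are $(0,\tfrac12)$. Perturb this profile as follows:

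- Alice errs at stage 1 with probability $\varepsilon^3$, and Bob errs with probability $\varepsilon$.
- Alice plays *in* with probability $\varepsilon^2$ after (heads, $a$), with probability $\varepsilon^3$ after (tails, $b$), and with probability $\varepsilon$ after the other two histories.

As $\varepsilon\to0$, Bob's posterior probability of $a$ after *in* tends to 1, so his guess is optimal. Then *out* is optimal for Alice. Her prescribed first choice has expected loss $O(\varepsilon^2)$, while the other has a loss of order $\varepsilon$. The profile is therefore perfect.

Suppose a $K$-based perfect equilibrium has the same payoffs. Alice's payoff forces $\theta\le\tfrac12$, so she plays *out* after $a$. She cannot play *in* on the path, since Bob would then infer $b$ and choose $\theta=1$. Bob's payoff is thus the probability of $a$. Since Alice ignores the coin, she chooses $a$ with probability $\tfrac12$ for each of its values $c$.

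Take a sequence of fully mixed profiles witnessing perfection. In its $n$th member, let $\theta_n$ describe Bob's guess, and let $\varepsilon_{c,a}$ and $\varepsilon_{c,b}$ be Alice's probabilities of *in*. Both of her first choices are best replies, so

$$\varepsilon_{c,a}(2-2\theta_n)=\varepsilon_{c,b}(1-2\theta_n).$$

Hence $\varepsilon_{c,a}\le\varepsilon_{c,b}/2$ for both values of $c$. Bob's posterior probability of $a$ after *in* is then at most $\tfrac13+o(1)$. His only best reply is to guess $b$, contradicting $\theta\le\tfrac12$. ∎
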